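\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{$L_{p}$-Expander Complexes and Folded Galleries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamber proved that a finite dimensional representation of the Iwahori-Hecke
algebra of an affine building is $p$-tempered exactly when it is weakly
contained in the $L_{p}$-space of the building. We give a short elementary
proof, valid for all locally finite regular affine buildings, all $p\ge2$
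and all finite dimensional representations. Its geometric part is one
application of the pigeonhole principle, and its analytic part is
H\"older's inequality on a single panel.
\end{abstract}

\maketitle

\section{Introduction}

The expansion of a finite quotient of a building can be measured in two
ways. One can lift functions to the building and ask how fast their
spherical averages decay, or one can compare the eigenvalues of Hecke
operators on the quotient with their spectrum on the building. The main
theorem of Kamber's paper \cite[Theorem 1.7]{Kam} says that for affine
buildings the two measurements agree. The purpose of this note is to prove
that theorem from the basic properties of buildings and reflection groups.

Let $B$ be a locally finite regular building with Coxeter system $(W,S)$,
length function $l$, set of chambers $B_{\phi}$ and distance
$d:B_{\phi}\times B_{\phi}\to W$. Write $q_{w}$ for the number of chambers
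at distance $w$ from a given one, and $q=\max_{s\in S}q_{s}$. The
\emph{Iwahori-Hecke algebra} $H_{\phi}$ is spanned by the operators
\[
h_{w}f(C)=\sum_{C':\,d(C,C')=w}f(C'),\qquad w\in W.
\]
The norm of $h\in H_{\phi}$ on $L_{p}(B_{\phi})$ is denoted by $\|h\|_{p}$.
We fix a chamber $O$ and put $l(C)=l(d(O,C))$.

Let $V$ be a finite dimensional complex representation of $H_{\phi}$. A
vector $v\in V$ and a linear functional $u\in V^{*}$ determine a function on
the chambers,
\begin{equation}\label{eq:realization}
f_{u,v}(C)=q_{w}^{-1}\langle u,h_{w}v\rangle,\qquad w=d(O,C).
\end{equation}
The next two definitions are those of \cite{Kam}.

\begin{defn}
A function $f$ on $B_{\phi}$ is \emph{$p$-tempered} if
$C\mapsto\theta^{l(C)}f(C)$ lies in $L_{p}(B_{\phi})$ whenever $0<\theta<1$.
The representation $V$ is \emph{$p$-tempered} if all the functions $f_{u,v}$
are.
\end{defn}

\begin{defn}
The representation $V$ is \emph{weakly contained} in $L_{p}(B_{\phi})$ if
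every eigenvalue $\lambda$ of every $h\in H_{\phi}$ on $V$ is an approximate
eigenvalue of $h$ on $L_{p}(B_{\phi})$, that is,
$\inf_{\|g\|_{p}=1}\|hg-\lambda g\|_{p}=0$.
\end{defn}

\begin{thm}[Kamber]\label{thm:main}
Let $B$ be affine and let $2\le p\le\infty$. The following conditions on a
finite dimensional representation $V$ of $H_{\phi}$ are equivalent:
\begin{enumerate}
\item $V$ is $p$-tempered.
\item $V$ is weakly contained in $L_{p}(B_{\phi})$.
\item Every eigenvalue $\lambda$ of every $h\in H_{\phi}$ on $V$ satisfies
$|\lambda|\le\|h\|_{p}$.
\item The norm of $q_{w}^{-(1-1/p)}h_{w}$ on $V$ is bounded by a polynomial
in $l(w)$.
\end{enumerate}
If $B$ is thick and $p<\infty$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item Every $f_{u,v}$ lies in $L_{p+\epsilon}(B_{\phi})$ for all
$\epsilon>0$.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ does not require $B$ to be affine.
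\end{thm}

The list covers all the formulations in \cite{Kam}. Condition (5) is the
form of temperedness used in the introduction of that paper. Its later
definition of weak containment, by comparison of spectral radii, lies
between (2) and (3).

Suppose that $B$ is thick and affine, and let $X=\Gamma\backslash B$ be its
quotient by a color preserving torsion free cocompact lattice. Let
$L_{2}^{0}(X_{\phi})$ be the representation of $H_{\phi}$ on the functions
of sum zero on the chambers of $X$. One calls $X$ an
\emph{$L_{p}$-expander} if the lift of each such function, averaged over the
spheres $\{C:d(C_{0},C)=w\}$ around any chamber $C_{0}$, lies in
$L_{p+\epsilon}(B_{\phi})$ for all $\epsilon>0$.

\begin{cor}[Kamber]\label{cor:expander}
For $2\le p\le\infty$, the complex $X$ is an $L_{p}$-expander exactly when
$L_{2}^{0}(X_{\phi})$ is weakly contained in $L_{p}(B_{\phi})$.
\end{cor}

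The substance of theorem \ref{thm:main} is the implication
$(3)\Rightarrow(4)$. It rests on the following estimate, in which $W_{0}$ is
the finite group of linear parts of the elements of $W$.

\begin{prop}\label{prop:bound}
If $B$ is affine and $2\le p\le\infty$, then for all $w\in W$,
\[
\|h_{w}\|_{p}\le\bigl(1+q\,l(w)\bigr)^{|W_{0}|-1}\,q_{w}^{1-1/p}.
\]
\end{prop}

\subsection*{Related Works}

The model for theorem \ref{thm:main} is the theorem of Cowling, Haagerup and
Howe \cite{CHH} on unitary group representations, where $p=2$. Trees were
treated in \cite{KamG}. For algebraic groups, temperedness is related to the
eigenvalues of non-backtracking operators in \cite{LLP} and
\cite[Theorem 8.4]{GK}. We know of no proof of theorem \ref{thm:main} in its
full generality other than the one in \cite{Kam}. Our proof of the easier
implication $(1)\Rightarrow(2)$ is Kamber's argument in a shorter form.

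The closest predecessors of proposition \ref{prop:bound}, apart from
\cite[Theorem 1.9]{Kam}, concern the regular representation of an affine
Hecke algebra on $L_{2}(W)$. There Opdam \cite{Opd} derived a polynomial
bound from the spectral decomposition. Solleveld \cite[Section 5.2]{Sol} and
Opdam and Solleveld \cite{OS} derived one from Lusztig's bound on the
structure constants \cite[Theorem 7.2]{Lus}. The idea of expanding along a
reduced word and counting the surviving terms belongs to these works; we
carry it out on the building itself and for all $p$ at once. A similar
splitting of the generators is used for right-angled groups in \cite{CKL}.
For operators on vertices and $p=2$, the norms are given by Macdonald's
spherical functions, see \cite[Theorem 6.3]{ParS} and \cite{Paw}.

Our lemma \ref{lem:folds}, which bounds the number of folds of a gallery, is
a weak form of Lusztig's bound. Versions relative to a chamber at infinity
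are in \cite{MST} and \cite[Proposition 4.24]{GS}, and versions for all
Coxeter groups of finite rank are in \cite{CH,HX}. We have not seen the
pigeonhole proof given here elsewhere. None of the results mentioned in this
subsection is used in the proof of theorem \ref{thm:main}.

\subsection*{Philosophy and Context of the Work}

In \cite{Kam} the passage from weak containment to temperedness goes through
the translations of the extended affine Weyl group. It uses the extended
Hecke algebra of a possibly non-reduced root system, a factorization theorem
for the extended Weyl group, two inductive estimates for the coefficients in
the Bernstein presentation, and the interpretation of these coefficients
through retractions from a sector.

None of this is needed below, and neither are spherical functions or
interpolation. Seen from $O$, the operator $h_{s}$ acts on each panel as the
adjacency operator of a star plus that of a complete graph. The star has
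norm $q_{s}^{1-1/p}$, which is the size we want. The complete graph may be
larger, but a reduced word can use it only a bounded number of times. This
bounds every $h_{w}$ directly, and linear algebra transfers the bound to
$V$.

The argument is the same for unequal parameters, for buildings which are
reducible or not thick, and for representations which are not unitary or not
semisimple. The exponent $|W_{0}|-1$ in proposition \ref{prop:bound} is in
general larger than the one in \cite[Theorem 1.9]{Kam}. This has no effect
on theorem \ref{thm:main}; see also remark \ref{rem:exponent}.

\subsection*{Structure of the Work}

Section \ref{sec:buildings} lists the standard facts that we use. Section
\ref{sec:spectrum} proves $(1)\Rightarrow(2)$. Section \ref{sec:bounds}
proves proposition \ref{prop:bound}, and section \ref{sec:affine} completes
the proofs of theorem \ref{thm:main} and corollary \ref{cor:expander}.
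Section \ref{sec:ADH} is a supplement, which deduces the version of the
theorem for faces of all dimensions.

\section{Buildings}\label{sec:buildings}

A \emph{gallery of type} $(s_{1},\dots,s_{n})$ is a sequence of chambers
$C_{0},\dots,C_{n}$ with $d(C_{i-1},C_{i})=s_{i}$. We identify an $s$-panel
with the set of $q_{s}+1$ chambers containing it, so that the $s$-panels
partition $B_{\phi}$. The following is part of the $W$-metric description of
buildings \cite[Sections 5.1, 5.3]{AB}.

\begin{itemize}
\item[(B)] For each $s$-panel there is $x\in W$ with $l(xs)>l(x)$ such that
one chamber of the panel, its \emph{gate}, is at distance $x$ from $O$, and
the other $q_{s}$ chambers are at distance $xs$.
\end{itemize}

If $w=s_{1}\cdots s_{n}$ is reduced, then $q_{w}=q_{s_{1}}\cdots q_{s_{n}}$
and $h_{w}=h_{s_{1}}\cdots h_{s_{n}}$. Moreover
$h_{s}^{2}=q_{s}+(q_{s}-1)h_{s}$, see \cite{ParH}. Since
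$\|h_{s}\|_{p}\le q_{s}$, all elements of $H_{\phi}$ are bounded on
$L_{p}(B_{\phi})$.

\subsection*{Affine Coxeter Groups}

If $W$ is affine, irreducible or not, it is the group of isometries of a
Euclidean space generated by the reflections in the walls of an alcove. Its
translations form a lattice of finite index $|W_{0}|$, so
$\#\{w:l(w)\le n\}$ grows polynomially in $n$. We put the origin $0$ in the
\emph{interior} of the fundamental alcove. We need two facts, see
\cite[Sections 4.5, 5.7, 5.10]{Hum}.

\begin{itemize}
\item[(W1)] For a reflection $t\in W$ and $x\in W$, we have $l(tx)<l(x)$ if
and only if the wall of $t$ separates $0$ from $x(0)$.
\item[(W2)] If $w'$ is obtained by deleting letters from a reduced word for
$w$, then $w'\le w$ in the Bruhat order. That is, one can pass from $w$ to
$w'$ by left multiplications by reflections, each decreasing the length.
\end{itemize}

Reflecting a point in a hyperplane which separates it from $0$ brings it
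closer to $0$. So, for $w'$ and $w$ as in (W2),
\begin{equation}\label{eq:closer}
|w'(0)|\le|w(0)|.
\end{equation}

\section{Matrix Coefficients and the Point Spectrum}\label{sec:spectrum}

In this section $B$ need not be affine, and $1\le p\le\infty$.

\begin{lem}\label{lem:intertwine}
We have $hf_{u,v}=f_{u,hv}$ for all $h\in H_{\phi}$.
\end{lem}

\begin{proof}
We may take $h=h_{s}$. Let $w=d(O,C)$, and apply (B) to the $s$-panel of
$C$. If $l(ws)>l(w)$, then
\[
h_{s}f_{u,v}(C)=q_{s}q_{ws}^{-1}\langle u,h_{ws}v\rangle
=q_{w}^{-1}\langle u,h_{w}h_{s}v\rangle.
\]
If $l(ws)<l(w)$, then $h_{w}h_{s}=q_{s}h_{ws}+(q_{s}-1)h_{w}$, and
\[
h_{s}f_{u,v}(C)=q_{ws}^{-1}\langle u,h_{ws}v\rangle
+(q_{s}-1)q_{w}^{-1}\langle u,h_{w}v\rangle
=q_{w}^{-1}\langle u,h_{w}h_{s}v\rangle.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:onlyif}
A $p$-tempered representation $V$ is weakly contained in $L_{p}(B_{\phi})$.
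\end{prop}

\begin{proof}
Let $hv=\lambda v$ with $v\ne0$, and choose $u$ with
$\langle u,v\rangle\ne0$. Then $f=f_{u,v}$ is non zero and $p$-tempered, and
$hf=\lambda f$ by lemma \ref{lem:intertwine}.

Let $h(C,C')$ be the matrix of $h$. The operator $|h|$ with matrix
$|h(C,C')|$ is bounded on $L_{p}$, and there is $L$ such that $h(C,C')=0$
unless $|l(C)-l(C')|\le L$. For $0<\theta<1$ the function
$g(C)=\theta^{l(C)}f(C)$ is a non zero element of $L_{p}$, and
\[
(hg-\lambda g)(C)=\sum_{C'}h(C,C')\bigl(1-\theta^{l(C)-l(C')}\bigr)g(C').
\]
Hence $\|hg-\lambda g\|_{p}\le(\theta^{-L}-1)\,\||h|\|_{p}\,\|g\|_{p}$. Now
let $\theta\to1$.
\end{proof}

\section{Bounds on Hecke Operators}\label{sec:bounds}

From here on $B$ is affine and $2\le p\le\infty$.

\begin{defn}
An index $i$ is a \emph{fold} of the gallery $C_{0},\dots,C_{n}$ if
$d(O,C_{i})=d(O,C_{i-1})$.
\end{defn}

\begin{lem}\label{lem:folds}
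If $w=s_{1}\cdots s_{n}$ is reduced, then a gallery of type
$(s_{1},\dots,s_{n})$ has fewer than $|W_{0}|$ folds.
\end{lem}

\begin{proof}
Put $w_{i}=s_{1}\cdots s_{i}$, $t_{i}=w_{i-1}s_{i}w_{i-1}^{-1}$ and
$b=w(0)$. Then $t_{i}w_{i-1}=w_{i}$ is longer than $w_{i-1}$, while $t_{i}w$
is $w$ with its $i$-th letter deleted. By (W1), the wall of $t_{i}$ has $0$
and $w_{i-1}(0)$ on one side and $b$ on the other.

Let $x_{i}=d(O,C_{i})$, and follow the points $y_{i}=w_{i}x_{i}^{-1}(0)$. If
$i$ is not a fold, then $x_{i}=x_{i-1}s_{i}$ by (B), so $y_{i}=y_{i-1}$. If
$i$ is a fold, then $y_{i}=t_{i}(y_{i-1})$. In this case (B) also gives
$l(s_{i}x_{i-1}^{-1})<l(x_{i-1}^{-1})$, so the wall of $s_{i}$ separates $0$
from $x_{i-1}^{-1}(0)$. Applying $w_{i-1}$, we see that the wall of $t_{i}$
separates $w_{i-1}(0)$ from $y_{i-1}$. Thus $t_{i}$ moves $y_{i-1}$ from the
side of $b$ to the side of $0$, and
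\begin{equation}\label{eq:down}
(y_{i}-y_{i-1})\cdot b<0\qquad\text{at every fold }i.
\end{equation}

Suppose that there are at least $m=|W_{0}|$ folds, and let
$i_{1}<\dots<i_{m}$ be the first $m$. Two of the $m+1$ products
$t_{i_{k}}\cdots t_{i_{1}}$, $0\le k\le m$, have the same linear part.
Therefore, for some $1\le j\le k\le m$, the element
$\tau=t_{i_{k}}\cdots t_{i_{j}}$ is a translation, say by the vector $\xi$.
It carries $y_{i_{j}-1}$ to $y_{i_{k}}$, so $\xi\cdot b<0$ by
\eqref{eq:down}. Hence
\[
|\tau^{-1}w(0)|=|b-\xi|>|b|=|w(0)|.
\]
But $\tau^{-1}w=t_{i_{j}}\cdots t_{i_{k}}w$ is obtained from
$s_{1}\cdots s_{n}$ by deleting the letters in positions
$i_{j},\dots,i_{k}$. This contradicts \eqref{eq:closer}.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:bound}]
Write $h_{s}=M_{s}+F_{s}$, where $F_{s}f(C)$ is the sum of $f$ over the
chambers $C'$ with $d(C,C')=s$ and $d(O,C')=d(O,C)$. Both operators act on
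each $s$-panel separately. By (B), on one panel $F_{s}$ is the adjacency
operator of the complete graph on the $q_{s}$ chambers other than the gate,
and $M_{s}$ is the adjacency operator of the star joining them to the gate.
Hence
\[
\|F_{s}\|_{p}\le q_{s}-1\le q\cdot q_{s}^{1-1/p},\qquad
\|M_{s}\|_{p}\le\max\bigl(q_{s}^{1/p},q_{s}^{1-1/p}\bigr)=q_{s}^{1-1/p}.
\]
Indeed, $M_{s}$ consists of two blocks with disjoint sources and disjoint
targets. One copies the value at the gate to $q_{s}$ chambers and has norm
$q_{s}^{1/p}$. The other sums $q_{s}$ values and has norm $q_{s}^{1-1/p}$,
by H\"older's inequality.

Let $w=s_{1}\cdots s_{n}$ be reduced, and expand
\[
h_{w}=(M_{s_{1}}+F_{s_{1}})\cdots(M_{s_{n}}+F_{s_{n}}).
\]
Consider the term with factors $F$ in the positions
$J\subset\{1,\dots,n\}$. Its $(C,C')$ entry counts the galleries of type
$(s_{1},\dots,s_{n})$ from $C$ to $C'$ whose set of folds is $J$. By lemma
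\ref{lem:folds} it vanishes if $|J|\ge|W_{0}|$. So
\[
\|h_{w}\|_{p}\le q_{w}^{1-1/p}\sum_{j<|W_{0}|}\binom{n}{j}q^{j}
\le q_{w}^{1-1/p}(1+qn)^{|W_{0}|-1}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:exponent}
Let $N$ be the number of reflections in $W_{0}$. Lusztig's theorem
\cite[Theorem 7.2]{Lus} implies that there are at most $N$ folds in lemma
\ref{lem:folds}. With this input the same computation gives
$\|h_{w}\|_{p}\le(1+q\,l(w))^{N}q_{w}^{1-1/p}$, which is the bound on
$L_{p}(B_{\phi})$ of \cite[Theorem 1.9]{Kam} with a smaller constant. We do
not use this.
\end{rem}

\section{Temperedness in the Affine Case}\label{sec:affine}

\begin{proof}[Proof of theorem \ref{thm:main}]
Proposition \ref{prop:onlyif} gives $(1)\Rightarrow(2)$. An approximate
eigenvalue is bounded by the norm, so $(2)\Rightarrow(3)$.

$(3)\Rightarrow(4)$. We use induction on $\dim V$. Suppose first that $V$ is
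irreducible. By Burnside's theorem every linear map $V\to V$ is then induced
by an element of $H_{\phi}$. Given $u\in V^{*}$ and $0\ne v\in V$, choose
$a\in H_{\phi}$ acting as $z\mapsto\langle u,z\rangle v$. Then
$ah_{w}v=\langle u,h_{w}v\rangle v$, so $\langle u,h_{w}v\rangle$ is an
eigenvalue of $ah_{w}$. By (3),
\[
|\langle u,h_{w}v\rangle|\le\|a\|_{p}\|h_{w}\|_{p}\qquad\text{for all }w\in W.
\]
Letting $u$ and $v$ run through bases, we get (4) from proposition
\ref{prop:bound}.

Otherwise let $0\ne U\subsetneq V$ be a subrepresentation. Both $U$ and
$V/U$ satisfy (3), hence (4). In a basis adapted to $U$, the operator
$q_{w}^{-(1-1/p)}h_{w}$ has a matrix
\[
T_{w}=\begin{pmatrix}T'_{w}&K_{w}\\0&T''_{w}\end{pmatrix},
\]
where $T'_{w}$ and $T''_{w}$ are bounded by a polynomial in $l(w)$. If
$w=s_{1}\cdots s_{n}$ is reduced, then $T_{w}=T_{s_{1}}\cdots T_{s_{n}}$, so
\[
K_{w}=\sum_{i=1}^{n}T'_{s_{1}\cdots s_{i-1}}\,K_{s_{i}}\,
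T''_{s_{i+1}\cdots s_{n}}
\]
is bounded by a polynomial in $n$ as well.

$(4)\Rightarrow(1)$, and $(4)\Rightarrow(5)$ in the thick case. Fix $u$ and
$v$. By (4) there is a polynomial $P$ such that
$|f_{u,v}|\le P(l(w))q_{w}^{-1/p}$ on the $q_{w}$ chambers at distance $w$
from $O$. Summing over these spheres gives
\[
\|\theta^{l}f_{u,v}\|_{p}\le\sum_{w\in W}P(l(w))\,\theta^{l(w)},\qquad
\|f_{u,v}\|_{r}\le\sum_{w\in W}P(l(w))\,q_{w}^{1/r-1/p}.
\]
Since $W$ has polynomial growth, the first series converges for
$0<\theta<1$. If $B$ is thick then $q_{w}\ge2^{l(w)}$, and the second
converges for $r>p$.

$(5)\Rightarrow(1)$. At most $(q|S|)^{n}$ chambers have $l(C)=n$. So, given
$0<\theta<1$, the function $\theta^{l}$ lies in $L_{t}(B_{\phi})$ for some
finite $t>p$. Apply H\"older's inequality with $1/p=1/t+1/(p+\epsilon)$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:expander}]
Let $V=L_{2}^{0}(X_{\phi})$ and $v\in V$. Let $u$ be evaluation at the image
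in $X$ of a chamber $C_{0}$. The spherical average around $C_{0}$ of the
lift of $v$ is the function \eqref{eq:realization}, formed with $O=C_{0}$.
The norms of $f_{u,v}$ do not depend on the choice of $O$, and the
evaluations span $V^{*}$. So for $p<\infty$ the expander property is
condition (5), and theorem \ref{thm:main} applies. For $p=\infty$ both sides
of the corollary hold: averages of a bounded function are bounded, so every
$f_{u,v}$ is bounded and $V$ satisfies (1).
\end{proof}

\section{The All Dimensional Hecke Algebra}\label{sec:ADH}

Kamber also states the theorem for a larger algebra. We recall it, and
reduce this case to the previous one.

Let $I,J$ range over the subsets of $S$ which generate finite subgroups
$W_{I},W_{J}$. Let $B_{f}$ be the set of faces of these colors (cotypes);
the chambers are the faces of empty color $\phi$. The distance between faces
of colors $I$ and $J$ is the double coset $W_{I}d(C,C')W_{J}$, where $C$ and
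$C'$ are any chambers containing them. For each $I$, $J$ and
$D\in W_{I}\backslash W/W_{J}$, summation over the $q_{D}$ faces at distance
$D$ defines an operator $h_{D}$ from functions on faces of color $J$ to
functions on faces of color $I$. Extended by zero, these operators span the
\emph{all dimensional Hecke algebra} $H$, which acts on functions on
$B_{f}$. It contains $H_{\phi}$, whose unit we denote by $1_{\phi}$.

Let $V$ be a finite dimensional representation of $H$, and put
$V_{\phi}=1_{\phi}V$. For $u\in V_{\phi}^{*}$ and $v\in V$ set
$\tilde{f}_{u,v}(\sigma)=q_{D}^{-1}\langle u,h_{D}v\rangle$, where
$D=d(O,\sigma)$. Temperedness and weak containment are defined as before,
using these functions, the length $l(\sigma)=\min_{C\supset\sigma}l(C)$ and
the space $L_{p}(B_{f})$.

\begin{cor}
The representation $V$ of $H$ is $p$-tempered if and only if it is weakly
contained in $L_{p}(B_{f})$. The ``only if'' part does not require $B$ to be
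affine.
\end{cor}

\begin{proof}
Let $\delta_{I}\in H$ give each chamber the value at its face of color $I$.
Let $\partial_{I}\in H$ give each face of color $I$ the sum of the values at
the $n_{I}$ chambers containing it. From the definitions,
\[
\sum_{I}n_{I}^{-1}\partial_{I}\delta_{I}=1,\qquad
\delta_{I}h_{D}\partial_{J}=\sum_{w\in D}h_{w}\quad
(D\in W_{I}\backslash W/W_{J}).
\]
In particular $\delta_{I}H\partial_{J}\subset H_{\phi}$, and a vector killed
by all the $\delta_{I}$ is zero.

Let $D\in W/W_{I}$ have shortest element $z$. By the gate property of
residues \cite[Section 5.3]{AB}, a face at distance $D$ from a chamber $C$
lies in exactly $q_{x}$ chambers at distance $zx$ from $C$, for each
$x\in W_{I}$. Hence $q_{D}=q_{z}$ and
$q_{w}^{-1}h_{w}\delta_{I}=q_{D}^{-1}h_{D}$ for all $w\in D$, which gives
\[
\delta_{I}\tilde{f}_{u,v}=f_{u,\delta_{I}v}.
\]
A function on $B_{f}$ is $p$-tempered exactly when its images under all the
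$\delta_{I}$ are, because $l(C)-l(\sigma)$ is bounded for $C\supset\sigma$.
So $V$ is $p$-tempered if and only if the $H_{\phi}$-representation
$V_{\phi}$ is.

If $V$ is weakly contained in $L_{p}(B_{f})$, then $V_{\phi}$ satisfies
condition (3) of theorem \ref{thm:main}, and therefore $V$ is $p$-tempered.

For the converse, let $h\in H$. By lemma \ref{lem:intertwine}, for every
$I$,
\[
\delta_{I}h\tilde{f}_{u,v}
=\sum_{J}n_{J}^{-1}(\delta_{I}h\partial_{J})f_{u,\delta_{J}v}
=f_{u,\delta_{I}hv}=\delta_{I}\tilde{f}_{u,hv}.
\]
Thus $h\tilde{f}_{u,v}=\tilde{f}_{u,hv}$. If $v\ne0$ then some
$\delta_{I}v\ne0$, so $\tilde{f}_{u,v}\ne0$ for a suitable $u$. Therefore,
when $V$ is $p$-tempered, every eigenvalue of $h$ on $V$ has a non zero
$p$-tempered eigenfunction on $B_{f}$. The second paragraph of the proof of
proposition \ref{prop:onlyif} now applies, with faces in place of chambers.
\end{proof}

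\end{document}
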